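# Competitive learning in high dimensions: percolating conversions, active order and generic bistability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the interfacial model of competitive learning of Mehta and Luck show an intermediate paramagnetic phase, which was predicted to fill the phase diagram as the dimension $d$ grows. We obtain rigorous results for this model, with its original rules and ordered sweeps. An intermediate phase, in which the energy does not decay, exists for every $d\ge5$ and does fill the phase diagram as $d\to\infty$. In high dimensions, however, it is not paramagnetic. It has a spontaneous magnetisation, and both signs remain stable under a finite bias. We also locate a freezing transition at $p\approx1/(\varepsilon d)$, show that order persists across it, and determine the limiting magnetisation and energy.

## 1. Introduction

A population whose members imitate the majority tends to order, whereas one whose members imitate whoever happened to succeed keeps producing disorder. Mehta and Luck [1] combined these tendencies in their interfacial model, governed by a success probability $p$ and a convertibility $\varepsilon$. Simulations and a pair approximation in two and three dimensions showed two frozen phases separated by a paramagnetic one. They predicted that the latter takes over the entire phase diagram as $d\to\infty$, and that in an ordered phase an infinitesimal bias selects the favoured species.

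Later studies added self-interaction [2] and compared updating schemes [3], again numerically. The two-dimensional transitions are now attributed to the generalised voter class [4]. In related models, simulations [5] and a Langevin description [6] indicate that the voter transition can split, leaving a phase which is both active and ordered. The closest rigorous work concerns continuous-time nonlinear voter models [7] and perturbations of the voter model [8]. It does not cover the present dynamics, for which we know of no proof of any phase in $d\ge2$.

We define the model in Sec. 2. In Sec. 3 we prove that the intermediate phase exists and fills the phase diagram. In Sec. 4 we show that it is ordered for large $d$, contrary to the prediction, and we locate the freezing transition. Sec. 5 discusses the results and their limits.

## 2. Interfacial model

### 2.1 Definition and generalities

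Each site of the hypercubic lattice, with coordination number $z=2d$, is of type R ($+1$) or D ($-1$). The rules of ref. [1] are as follows.

- **Step 1: Majority rule.** A site adopts the majority type of its neighbours. Ties are broken by a fair coin.
- **Steps 2 and 3: Performance rule.** Each neighbour of type $\pm$ succeeds with probability $p_\pm$, outcomes being drawn afresh for each update. A site is *interfacial* if it has neighbours of both types. An interfacial site of type $\pm$ converts with probability $\varepsilon_\pm$ if the proportion of successes is strictly larger among its neighbours of the other type. Nothing happens otherwise.

Unless stated otherwise the model is symmetric: $p_\pm=p=1-q\in(0,1)$ and $\varepsilon_\pm=\varepsilon\in(0,1]$. A site with $k$ unlike and $k'=z-k$ like neighbours, $1\le k\le z-1$, then converts with probability

$$w(k)=\varepsilon f(k),\qquad f(k)=\mathrm{Prob}\{I/k>I'/k'\},\tag{2.1}$$

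where $I$ and $I'$ are independent binomial variables with parameters $(k,p)$ and $(k',p)$.

A time step consists of an ordered sweep with the majority rule, followed by an ordered sweep with the performance rule. This is the update of ref. [1], as spelled out in refs. [2,3]. We denote the successive configurations by

$$\eta_{t-1}\longrightarrow\xi_t\longrightarrow\eta_t .$$

When a site $x$ is visited, its *predecessors* $x-e_i$ have been updated in the current sweep, and its *successors* $x+e_i$ have not. We call $s(x)=\sum_i x_i$ the *level* of $x$. Distances, in space or in space-time, are $\ell^1$ distances.

Initially the sites of a cube $\Lambda$ of side $L$ are independently of type R with probability $\rho\in(0,1)$. We use two boundary conditions. The first is periodic. The second, which serves to define a spontaneous magnetisation, is that of *R surroundings*: all the other sites of $\mathbb Z^d$ are initially R, and the whole lattice evolves. This is well defined. The lowest level containing a D drops by at most one per sweep, so each sweep can start below it and proceed level by level.

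Let $M(t)$ be the mean magnetisation of $\eta_t$ in $\Lambda$, and let the energy $E(t)$ be its mean proportion of unlike bonds. The model is *active* if

$$\inf_{t\ge1}\ \liminf_{L\to\infty}E(t)>0.\tag{2.2}$$

A non-zero limiting energy is the criterion by which ref. [1] identifies the intermediate phase.

### 2.2 Conversion probabilities

**Lemma 1.** *For $1\le k\le z-1$ and $m=\min(k,k')$,*

$$f(k)+f(k')\le1,\qquad f(k)\le1-q^k\le kp,\tag{2.3}$$

$$f(k)\ge\tfrac1{16}\min(1,mpq),\tag{2.4}$$

$$f(k)\ge\max\big\{p(1-kp),\ (1-kq)(1-p^{k'}),\ (1-k'p)(1-q^k)\big\}.\tag{2.5}$$

*Proof.* The two types cannot both win a comparison, and winning requires a success. This gives eq. (2.3). The bounds (2.5) come from the events $\{I\ge1,\ I'<k'/k\}$, $\{I=k,\ I'<k'\}$ and $\{I\ge1,\ I'=0\}$, with Markov's inequality.

The variable $X=I/k-I'/k'$ is centred, with variance $\sigma^2=pq(1/k+1/k')\ge pq/m$, and

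$$\langle X^4\rangle\le3\sigma^4+\sigma^2/m^2\le\sigma^4\big(3+1/(mpq)\big).$$

Hölder's inequality gives $\sigma^6\le\langle|X|\rangle^2\langle X^4\rangle$. The Cauchy–Schwarz inequality gives $\langle|X|\rangle^2=4\langle\max(X,0)\rangle^2\le4\sigma^2f(k)$. Eq. (2.4) follows. ∎

We set

$$w_0=\min_{1\le k\le z-1}w(k)>0,\qquad w_*=\min_{1\le k\le d}w(k).\tag{2.6}$$

By eq. (2.3), $w(k)\le1-w_0$ for all $k$.

## 3. Active phase

### 3.1 Analytical approach: percolation within one sweep

A conversion can trigger others later in the same sweep. If such avalanches percolate, any positive density of interfaces is enough to restore a fixed energy. Comparisons with growth processes are a standard route to coexistence [7]. The point here is that the comparison needs almost no control of the majority sweep.

Let sites be open independently with probability $\omega$. Let $\theta_d(\omega)$ be the probability that an infinite open *backward* path, with each step going to a predecessor, starts at the origin.

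**Theorem 1.** *For $d\ge2$, either boundary condition, and all $t\ge1$,*

$$\liminf_{L\to\infty}E(t)\ge w_0^2\,\theta_d(w_*)/d.\tag{3.1}$$

*Proof.* Take independent variables $U_t(y)$, uniform on $[0,1]$, and let an interfacial site $y$ convert at time $t$ when $U_t(y)<w(k)$. Fix $t$ and $\omega\le w_*$. Call $y$ *open* if $U_t(y)<\omega$. Call it *rough* if it differs from one of its successors in $\xi_t$, and *smooth* otherwise.

Fix $N$ and a site $x\in\Lambda$ further than $N+3$ from the boundary. Given $\xi_t$, search backwards from $x$ to depth $N$. Reveal $U_t$ only at smooth sites, and continue only from those which are open. The search stops, and *succeeds*, when it first reaches a rough site.

*Probability of success.* Call $y$ a *seed* if the following hold:

- the cubes $y+\{-1,0\}\times\{0,1\}^{d-1}$ and $y+\{1,2\}\times\{0,1\}^{d-1}$ are initially all R and all D, respectively;
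- all their tie-breaking coins up to time $t$ favour the initial type;
- all their variables $U_{t'}$ with $t'<t$ exceed $1-w_0$.

Each site of a cube has $d$ neighbours in that cube. Both cubes are therefore intact in $\xi_t$, and a seed is rough.

Seeds have a positive probability, independent of $L$, and are independent of $U_t$. Sites $4d$ or more steps apart on a backward path have disjoint pairs of cubes. If an open backward path of length $N$ starts at $x$, it thus contains a seed with conditional probability tending to one as $N\to\infty$. The search then succeeds. Its success probability is hence at least $\theta_d(\omega)-o(1)$.

*Consequence of success.* Suppose the search ends at $y\ne x$, and put $\sigma=\xi_t(x)$. The other sites on the path from $x$ to $y$ are smooth and open, and so are all of type $\sigma$. The variable $U_t(y)$ has not been revealed.

If $\xi_t(y)=-\sigma$, then $y$ keeps its type when $U_t(y)>1-w_0$. If $\xi_t(y)=\sigma$, then $y$ has successors of both types, and converts when $U_t(y)<w_0$. In either case a *favourable* event, of conditional probability $w_0$, ensures that $\eta_t(y)=-\sigma$.

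The next site towards $x$ now has an unlike predecessor and no unlike successor. It has $1\le k\le d$ and is open, so it converts. By induction $x$ converts. With a further probability $w_0$ we have $U_t(x+e_1)>1-w_0$, and the bond $(x,x+e_1)$ is unlike in $\eta_t$.

If instead $x$ itself is rough, it and an unlike successor both keep their types with probability at least $w_0^2$. Success therefore makes one of the $d$ forward bonds of $x$ unlike with conditional probability at least $w_0^2$. Take $\omega=w_*$, and let $L\to\infty$ and then $N\to\infty$. ∎

### 3.2 Explicit results

We use Kesten's second-moment argument, as in ref. [9]. Let $\mu_d$ be the probability that two independent backward random walks from the origin meet again.

**Lemma 2.** *We have $\theta_d(\omega)>0$ for $\omega>\mu_d$. Moreover $\mu_d<0.37$ for $d\ge5$, and $\mu_d\le1/d+O(1/d^2)$.*

*Proof.* The number $Y$ of open backward paths of a given length satisfies $\langle Y^2\rangle/\langle Y\rangle^2\le\langle\omega^{-K}\rangle$, where $K$ counts the sites shared by the two walks. As $K$ is geometric with ratio $\mu_d$, this is finite for $\omega>\mu_d$. The first claim follows from $\mathrm{Prob}\{Y>0\}\ge\langle Y\rangle^2/\langle Y^2\rangle$.

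Let $u_n$ be the probability that the walks coincide after $n$ steps, so that $\mu_d=1-1/\sum_{n\ge0}u_n$. We have $u_n=\langle|\phi_d|^{2n}\rangle$, where $\phi_d$ is the mean of $d$ independent uniform points of the unit circle. Hence $u_n$ is non-increasing in $n$. By convexity it is also non-increasing in $d$, since $\phi_{d+1}$ is an average of copies of $\phi_d$. Bounding $u_n$ by the largest multinomial probability, and using Stirling's formula, gives

$$u_n\le n!/d^n,\qquad u_{jd}\le\sqrt d\,(2\pi j)^{-(d-1)/2}.\tag{3.2}$$

Together with monotonicity, these bounds yield $\sum_{n\ge1}u_n=1/d+O(1/d^2)$.

For $d=5$, the sums of squared multinomial coefficients are $25^nu_n=5,\ 45,\ 545,\ 7885,\ 127905$ for $n=1,\dots,5$. Therefore

$$\sum_{n\ge0}u_n\le1+u_1+u_2+u_3+u_4+5u_5+\frac{5\sqrt5}{4\pi^2}\sum_{j\ge2}\frac1{j^2}<1.58,$$

and $\mu_5<0.37$. ∎

**• Five or more dimensions**

At $p=1/2$, the variable $X$ of Lemma 1 is a sum of $z$ non-zero terms with independent fair signs. By the Littlewood–Offord inequality of Erdős [10], such a sum vanishes with probability at most $\binom zd2^{-z}$, which is at most $252/1024$ for $d\ge5$. By symmetry, $f(k)\ge(1-252/1024)/2>0.376$. Continuity in $p$ and $\varepsilon$ now gives:

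**Corollary 1.** *For every $d\ge5$, the model is active in a neighbourhood of $p=1/2$, $\varepsilon=1$.*

**• High-dimensional case**

**Corollary 2.** *For fixed $\varepsilon,\delta>0$ and all large $d$, the model is active whenever*

$$\frac{1+\delta}{\varepsilon d}\le p\le1-\frac3{\varepsilon d^2}.\tag{3.3}$$

*Proof.* It suffices to bound $d\,w(k)$ from below by a constant larger than one, for $k\le d$.

If $p\le64/(\varepsilon d)$, eq. (2.5) for $k<32$ and eq. (2.4) for $k\ge32$ give $f(k)\ge(1-o(1))p$. If $64/(\varepsilon d)\le p\le1/2$, eq. (2.4) gives $w(k)\ge\varepsilon p/32\ge2/d$.

Let now $p\ge1/2$. If $kq\ge1/2$, eq. (2.4) gives $f(k)\ge1/64$. Otherwise eq. (2.5) gives $f(k)\ge(1-e^{-dq})/2$, so that $d\,w(k)\ge3/2-o(1)$. ∎

## 4. Ordered phases

### 4.1 Spontaneous magnetisation

Throughout this section we use R surroundings, fix $\delta\in(0,1/2)$, and assume $\rho\ge\delta$. The dimension is large enough in terms of $\delta$. The letter $c$ denotes positive constants depending only on $\delta$.

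**Theorem 2.** *Assume one of the following:*

- *(a) the model is symmetric, with $\varepsilon\ge\delta$ and $\delta/d\le p\le1-\delta$;*
- *(b) $\varepsilon_\pm\ge\delta$, $\ \delta\le p_\pm\le1-\delta$, and $|p_+-p_-|\le d^{-1/2}$.*

*Then, for all $L$, all $x$ and all $t\ge1$,*

$$\mathrm{Prob}\{\xi_t(x)=-1\}\le e^{-cd}.\tag{4.1}$$

For $\rho=1/2$, the magnetisation after each majority sweep is thus close to $+1$ in R surroundings, and close to $-1$ in D surroundings, however distant the boundary. The model is therefore not paramagnetic. By case (b), both states survive a bias in favour of either species.

The proof uses a single property of the performance rule. There is $\kappa=\kappa(\delta)\in(0,1)$ such that an interfacial site of either type, with $n$ neighbours of type R, satisfies

$$\kappa n/z\le\mathrm{Prob}\{\text{the site ends as R}\}\le1-\kappa/z.\tag{4.2}$$

In case (a), this probability lies between $w(n)$ and $1-w(z-n)$, so it is enough to check that $w(k)\ge\kappa k/z$. For $k\le d$, eq. (2.4) gives $f(k)\ge\delta^2k/(8z)$. For $k>d$ and $k'p\ge1/2$, it gives $f(k)\ge\delta/32$. For $k>d$ and $k'p<1/2$, eq. (2.5) gives $f(k)\ge(1-e^{-\delta})/2$.

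In case (b), let $A$ be the event that a specified type wins the comparison. If every outcome had parameter $p_+$, its probability would be at least $\delta/32$, by eq. (2.4). The Cauchy–Schwarz inequality applied to the likelihood ratio gives

$$(\delta/32)^2\le\mathrm{Prob}\{A\}\left(1+\frac{(p_+-p_-)^2}{p_-(1-p_-)}\right)^{z}\le e^{4/\delta}\,\mathrm{Prob}\{A\}.$$

The site ends with the specified type with probability at least $\delta\,\mathrm{Prob}\{A\}$, which proves eq. (4.2).

### 4.2 Analytical approach: contours

Let $\mathcal D=\{(x,t):t\ge1,\ \xi_t(x)=-1\}$. Split the $d$ directions into $r$ groups $G_1,\dots,G_r$, each of size at most $2d/r$, and put $s_a(x)=\sum_{i\in G_a}x_i$. The integer $r\ge4$, chosen below, depends only on $\delta$.

**• Local erosion**

The majority rule alone produces ties at a diagonal interface. The performance sweep scatters R sites ahead of an R region, and these break the ties in its favour.

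**Lemma 3.** *There is a random set of space-time points, called faults, with the following properties.*

*(i) Any $n$ given points at mutual distances greater than 10 are all faults with probability at most $\gamma^n$, where $\gamma=e^{-cd}$.*

*(ii) If $(x,t)\in\mathcal D$ is not a fault, then for every $a$ it has an "$a$-parent" $(y,t')\in\mathcal D$, such that*

$$t'\in\{t-1,t\},\qquad|y-x|\le5,\qquad s_a(y)=s_a(x),\qquad s(y)<s(x).\tag{4.3}$$

*Proof.* We now realise the performance rule differently: a site $y$ ends as R at time $t$ when the uniform variable $U_t(y)$ is below the conditional probability of that event.

Let $t\ge2$ and write $U=U_{t-1}$. For each $a$, fix two disjoint sets $J_a,J_a'$ of $\lfloor d/4\rfloor\ge z/10$ directions outside $G_a$. For this $a$, call $y$ *$\alpha$-lucky* if

$$U(y)<\alpha\quad\text{and}\quad U(y-e_i)>1-\kappa/z\ \text{ for some }i\in J_a'.$$

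This has probability at least $\alpha(1-e^{-\kappa/10})\ge\alpha\kappa/20$. For a fixed site $u$ and a fixed sign, the sites $u\pm e_i$, $i\in J_a$, are lucky independently. By Chernoff's bound, at least $\alpha\kappa z/400$ of them are $\alpha$-lucky, except with probability $e^{-\alpha\kappa z/1600}$.

Set $\alpha_1=\kappa/10$ and $\alpha_{j+1}=\kappa^2\alpha_j/400$. Declare $(x,t)$ a fault if this count fails for some $a$, some sign, some $\alpha\in\{\alpha_1,\dots,\alpha_4\}$ and some $u$ with $|u-x|\le3$. Declare $(x,1)$ a fault if fewer than $\delta d/2$ successors of $x$ are initially R. Each fault has probability at most $e^{-cd}$. It depends only on variables of time $t-1$ within distance 5 of $x$. This proves (i).

Choose $r>\max\{400/(\kappa\alpha_4),\,4/\delta\}$. Suppose that $(x,t)$ is not a fault and that, for some $a$, no point of $\mathcal D$ satisfies eq. (4.3). At least $d-2d/r$ predecessors of $x$ are then R in $\xi_t$. It suffices to find more than $2d/r$ successors which are R in $\eta_{t-1}$, since this forces $\xi_t(x)=+1$. For $t=1$ they exist by the definition of a fault.

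Let $t\ge2$. For $j=1,\dots,4$, let $S_j$ consist of the sites $y$ such that $y-x$ is supported on $J_a\cup J_a'$ and

$$s(y)=s(x)+j-3,\qquad|y-x|\le5-j.$$

By assumption, $S_1$ and $S_2$ are entirely R in $\xi_{t-1}$. We claim that every $\alpha_j$-lucky site of $S_j$ is R in $\eta_{t-1}$. Below, $n$ is the number of R neighbours of a site when it is updated.

The successors of a site of $S_1$ in the directions $J_a$ are also R in $\xi_{t-1}$. Thus $n\ge z/10$, and the claim for $j=1$ follows from eq. (4.2), or trivially if $n=z$.

For $j\ge2$, the induction hypothesis and the absence of a fault give *every* site of $S_j$ at least $\alpha_{j-1}\kappa z/400$ predecessors of type R. Hence $\kappa n/z\ge\alpha_j$. An $\alpha_j$-lucky site $y\in S_j$ therefore ends as R, unless $n=z$ and $\xi_{t-1}(y)=-1$.

That exception would require $j\ge3$. Take the predecessor $y'=y-e_i$, $i\in J_a'$, with $U(y')>1-\kappa/z$. It lies in $S_{j-1}$, with $j-1\ge2$, so it has an R predecessor when it is updated. It also has the D successor $y$. It is thus interfacial, and ends as D by eq. (4.2). This contradicts $n=z$ at $y$, and proves the claim.

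The claim for $j=4$ gives $x$ at least $\alpha_4\kappa z/400>2d/r$ successors of type R. ∎

**• Contour estimate**

The next lemma adapts Toom's argument [11]; see also refs. [12]. Nearby faults are strongly correlated here, so we need a version which produces well-separated faults, with constants independent of $d$.

Call two points of $\mathcal D$ *adjacent* if their distance is at most 10, and call the resulting components *clusters*. Put $C=630r^2$. A *contour of order $n\ge1$* is a nearest-neighbour walk in $\mathbb Z^{d+1}$ of at most $Cn$ steps, carrying $n$ marked points at mutual distances greater than 10. The number of such contours with a given first point, or a given last point, is at most

$$(2d+3)^{Cn}\,2^{Cn+1}\le d^{2Cn}.\tag{4.4}$$

**Lemma 4.** *Any two points $v,v'$ of a cluster, possibly equal, are joined by a contour whose marked points are faults belonging to that cluster.*

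*Proof.* Choose a maximal set of pairwise non-adjacent faults in $\mathcal D$, and call its members *sinks*. Every other fault in $\mathcal D$ is adjacent to a sink, which we declare to be its $a$-parent for all $a$. Sinks have no parents. For the remaining points, fix parents as in Lemma 3.

Take a chain of adjacent points from $v$ to $v'$ and add all their ancestors. The resulting connected set is finite, because levels decrease in eq. (4.3) and are bounded below on $\mathcal D$ up to any given time.

We maintain a family of disjoint *pieces*, starting with this set alone. Each piece is connected, is closed under taking parents, and carries one *pole* of each type $a=1,\dots,r$. Put

$$V_a=rs_a-s,\qquad\text{so that}\qquad\sum_aV_a=0.\tag{4.5}$$

Each $V_a$ changes by at most $10r$ between adjacent points. Let $\Phi$ be the sum, over all poles, of the corresponding $V_a$ at the position of the pole. Initially put pole 1 at whichever of $v,v'$ has the larger $V_1$, and the other poles at the other point. Then $\Phi\ge0$.

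As long as some piece contains a point which is not a sink, take such a point $u$ of highest level in that piece. It is not a parent of any point of the piece. Perform the following operations.

1. Move each pole located at $u$ to the parent of its own type, drawing a line along the move.
2. Delete $u$, and discard the resulting components which carry no pole. The $m$ others become pieces.
3. If $m\ge2$, choose in each of them a point adjacent to $u$. Draw a line from $u$ to that point, and place there the poles which the piece lacks.

The new pieces are closed under taking parents, because a point is adjacent to its parents. The lines, together with links joining the poles of each piece, form at all stages a connected graph containing $v$ and $v'$.

At the end there are $n\ge1$ pieces, each a single sink, since sinks are not adjacent. The lines alone then connect $v$, $v'$ and these sinks. Moreover $\Phi=0$, by eq. (4.5).

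Let $N$ be the number of moves made from points which are not faults. Each raises $\Phi$ by at least one, by eq. (4.3). Each of the $rn$ poles moves from a fault at most once, lowering $\Phi$ by at most $10r$. Operation 3 creates $m-1$ poles of each type next to $u$, and so lowers $\Phi$ by at most $10r^2(m-1)$. The numbers $m-1$ add up to $n-1$. It follows that $N\le20r^2n$.

There are thus at most $N+rn+2(n-1)\le21r^2n$ lines, each of length at most 10. A walk using each line at most three times goes from $v$ to $v'$ through all $n$ sinks. ∎

*Proof of Theorem 2.* Apply Lemma 4 with $v=v'=(x,t)$. By Lemma 3(i) and eq. (4.4), the probability that $(x,t)\in\mathcal D$ is at most $\sum_{n\ge1}(d^{2C}\gamma)^n\le e^{-cd}$. ∎

### 4.3 Freezing transition

Let $\lambda=\varepsilon pd$. By Corollary 2 and Theorem 2, the model is active and ordered for any fixed $\lambda>1$ and large $d$. This threshold is sharp.

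**Theorem 3.** *If $\varepsilon\ge\delta$ and $\delta\le\lambda\le1-\delta$, then for all $L$, all $x$ and all $t\ge1$,*

$$\mathrm{Prob}\{\eta_t(x)=-1\}\le e^{-t}.\tag{4.6}$$

*In particular, $E(t)\le2e^{-t}$ and $M(t)\ge1-2e^{-t}$.*

*Proof.* Whenever the performance rule converts a site from R to D, choose one of its current D neighbours uniformly at random as its *source*. Given all earlier updates, conversion with a specified source has probability at most $\max_kw(k)/k\le\varepsilon p$, by eq. (2.3).

A *link* of length $\ell\ge0$ from $(x,t)$ to $(x',t-1)$ is a backward path $y_0,\dots,y_\ell$, where $y_0$ is a successor of $x$, and $x'$ is $y_\ell$ or a successor of $y_\ell$. At most $(d+1)d^{\ell+1}$ such links start at a given point. The link is *open* if each $y_i$, $i<\ell$, was converted at time $t-1$ with source $y_{i+1}$.

Let $(x,t)\in\mathcal D$, with $t\ge2$. The site $x$ had a D neighbour at its majority update. If this was a predecessor, it gives an adjacent point of $\mathcal D$ at a lower level. If it was a successor, following sources gives an open link to a point of $\mathcal D$ at time $t-1$. Since levels are bounded below, iteration yields a finite chain ending at time 1.

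Jump from the first point of this chain to the last point lying in the same cluster, follow the next link if there is one, and repeat. We obtain $m\ge1$ distinct clusters, joined by $m-1$ open links at distinct times. Lemma 4 joins the entry and exit points of each cluster by a contour.

Let $n\ge m$ be the total order of these contours, and $\ell$ the total length of the links. All $n$ marked points are at mutual distances greater than 10. The structure spans a time $t-1\le Cn+m-1$, so that $n\ge t/(C+1)$.

Faults and links are not independent. However, with $b=d^{-1/2}$, the probability that a given structure has all its marked points faulty and all its links open is at most

$$\min\{\gamma^n,(\varepsilon p)^\ell\}\le\gamma^{bn}(\varepsilon p)^{(1-b)\ell}.\tag{4.7}$$

For large $d$ we have $d(\varepsilon p)^{1-b}\le(1-\delta)^{1-b}d^{\,b}\le1-\delta/2$. The sum over each link therefore contributes a factor of at most $2d(d+1)/\delta$. There are fewer than $2^n$ choices for $m$ and the orders of the contours. Hence

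$$\mathrm{Prob}\{\xi_t(x)=-1\}\le\sum_{n\ge t/(C+1)}\left(\frac{4d(d+1)}\delta\,d^{2C}\gamma^b\right)^n\le e^{-c\sqrt d\,t}.\tag{4.8}$$

Finally, if $\eta_t(x)=-1$, following sources from $x$ leads to a D site of $\xi_t$. Conditioning on $\xi_t$ and summing over paths multiplies the bound (4.8) by at most $(d+1)\sum_\ell\lambda^\ell\le(d+1)/\delta$. This gives eq. (4.6). ∎

### 4.4 Magnetisation and energy

Theorem 2 concerns the state between the two sweeps. We now describe the active phase at the end of a time step.

**Theorem 4.** *Fix $\varepsilon$ and $\rho$, and let $d\to\infty$.*

*(a) For fixed $\lambda=\varepsilon pd>1$, uniformly in $L$ and $t\ge1$,*

$$M(t)\ge1-4\varepsilon(\lambda-1)-o(1).\tag{4.9}$$

*(b) For fixed $p\in(0,1)$,*

$$\sup_{t\ge1}\ \limsup_{L\to\infty}\Big(|M(t)-(1-\varepsilon)|+|E(t)-\varepsilon(1-\varepsilon/2)|\Big)\to0.\tag{4.10}$$

*Proof.* Choose $\delta$ small enough for Theorem 2 to apply.

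(a) Put $u=\sup_x\mathrm{Prob}\{\eta_t(x)=-1\}$. At its performance update, a site has on average at most $d(u+e^{-cd})$ neighbours of type D. By eq. (2.3) and concavity,

$$u\le e^{-cd}+\varepsilon\left(1-q^{d(u+e^{-cd})}\right).$$

Every limit point $v$ of $u/\varepsilon$ thus obeys $v\le1-e^{-\lambda v}$. This implies $\lambda v\ge v+v^2/2$, so that $v\le2(\lambda-1)$. Since $M(t)\ge1-2u$, eq. (4.9) follows.

(b) By eq. (2.4), $w_0\ge\omega=\varepsilon pq/16$ for all $d$. By Lemma 2, we can fix $g$ with $\theta_g(\omega)>0$. Form $\lfloor d/g\rfloor$ disjoint sets of $g$ directions. For each set, run the search of Theorem 1 from a predecessor of $x$ in one of these directions, stepping only in these directions.

The searches involve disjoint sets of sites. The corresponding infinite open paths exist independently, each with probability $\theta_g(\omega)$. As $L$ and then $N$ tend to infinity, the searches which have such a path all succeed, with probability tending to one. Given $\xi_t$ and the searches, the favourable events are independent, each with probability $w_0\ge\omega$.

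By Theorem 2, $\xi_t=+1$ within distance 2 of $x$, except with probability $o(1)$. The predecessors of $x$ are then smooth and of type R, and every favourable search converts one of them. With probability $1-o(1)$, the number $k$ of unlike neighbours of $x$ at its update therefore satisfies

$$\omega\,\theta_g(\omega)\,d/(2g)\le k\le d.$$

In this range $f(k)\to1/2$ uniformly, by the central limit theorem. The conditional probability that $x$ ends as D, given the earlier updates, thus tends to $\varepsilon/2$ in probability. Applying this to one site, and successively to the two ends of a bond, gives eq. (4.10). ∎

## 5. Discussion

Table 1 collects the results for large $d$. The prediction of ref. [1] is correct as regards the extent of the intermediate phase, but not as regards its nature.

| Performance parameter | Phase | Characteristics |
|---|---|---|
| $p=\lambda/(\varepsilon d)$, fixed $0<\lambda<1$ | frozen | $E(t)\le2e^{-t}$ |
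| $p=\lambda/(\varepsilon d)$, fixed $\lambda>1$ | active, ordered | $M\ge1-4\varepsilon(\lambda-1)-o(1)$ |
| fixed $0<p<1$ | active, ordered | $M\to1-\varepsilon$, $\ E\to\varepsilon(1-\varepsilon/2)$, order stable under bias |
| $p\to1$, with $1-p\ge3/(\varepsilon d^2)$ | active | order not determined |

**Table 1:** Phases of the interfacial model in R surroundings, for fixed $\varepsilon$ and large $d$.

At a voter transition, order is lost as soon as activity appears. Here the magnetisation is close to one on both sides of $\lambda=1$, as in the split scenario of refs. [5,6]. The case of $\varepsilon=1$ and fixed $p$ is deceptive. The limits $M\to0$ and $E\to1/2$ suggest complete disorder, although one sweep earlier the system is almost perfectly ordered.

The stability of both signs under a bias is the generic bistability familiar from Toom's model [11,13]. In that model the rule itself singles out a direction. Here both rules are isotropic, and the direction comes from the order of the sweeps.

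One heuristic remark concerns the cubic lattice. Bhat and Mehta [3] noticed that the two-dimensional disordered phase is centred on the maximum of $w(1)$. In three dimensions, the transition points $p=0.45$ and $p=0.865$ of ref. [1] give $w(1)=p(1-p^5)\approx0.44$ and $0.45$. Both values are close to the threshold $0.435$ of directed site percolation on that lattice [14]. This suggests, but does not prove, that avalanches within a sweep also govern those transitions.

Several questions remain open.

- The results of Sec. 3 include periodic samples, whereas those of Sec. 4 are proved for uniform surroundings only. The dimension required in Sec. 4 is very large, and we have not estimated it.
- We have not proved freezing for $p\ll1/d$ or for $p$ close to one, nor determined any critical exponent.
- The existence of the intermediate phase for $d=2,3,4$ remains unproved, and the cooperative model of ref. [1] is not treated here.
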